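\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title[Conversion between almost i.i.d.\ and i.i.d.\ states]{Conversion between almost i.i.d.\ and i.i.d.\ quantum states with sublinear entanglement and its application to entanglement distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a permutation invariant state that agrees with $\sigma^{\otimes n}$ up to $r=o(n)$ defects can be converted into $\sigma^{\otimes n}$, and back, using local operations, classical communication and $o(n)$ ebits. The error tends to zero in trace norm, $\sigma$ is any mixed state of any number of parties, and the defects may be in superposition. For $\sigma$ with simple nonzero spectrum we prepare such a state with $O(\sqrt{n(r+1)})$ ebits, and this order is optimal. As an application we prove that two-way distillable entanglement has the same rate on almost i.i.d.\ and i.i.d.\ states, which answers a question of Mazzola, Sutter and Renner.
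\end{abstract}

\maketitle

\section{Introduction}

To assign a rate to an entangled state, one supposes that the parties hold a long run of independent copies of it. No experiment can certify that a source has exactly this form, and so it matters how much of the theory depends on the assumption. Which departures from independence are harmless? Is there one explanation that covers all tasks at once?

The standard example is the \textbf{distillable entanglement} $E_D(\sigma)$ of a bipartite state $\sigma$. This is the supremum of the rates at which $\sigma^{\otimes n}$ can be turned into maximally entangled pairs of qubits (ebits), with vanishing error, by local operations and two-way classical communication (LOCC). The \textbf{entanglement cost} $E_C(\sigma)$ is the infimum of the rates for the reverse task.

Symmetry does not justify the i.i.d.\ assumption, but it comes close. Renner's exponential de Finetti theorem \cite{ren} approximates a permutation invariant state, after a vanishing fraction of its sites is discarded, by a mixture of \textbf{almost i.i.d.\ states}. In the formulation of Mazzola, Sutter and Renner \cite{msr}, $\rho_n$ is $\binom nr$-almost i.i.d.\ along $\sigma$ if, for some purification $\theta$ of $\sigma$, it has a permutation invariant extension supported on the span of the vectors that equal $\theta$ on $n-r$ of the sites. Such a state can be orthogonal to $\sigma^{\otimes n}$ even when $r=1$. They asked \cite[Questions 5.2 and 5.3]{msr} whether $E_D$ and $E_C$ are nevertheless robust, so that $r=o(n)$ implies
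\begin{equation}\label{eq:question}
\frac1n E_D(\rho_n)\to E_D(\sigma)\qquad\text{and}\qquad \frac1n E_C(\rho_n)\to E_C(\sigma).
\end{equation}

Robustness has so far been studied one quantity at a time. It is known for conditional entropy and squashed entanglement \cite{msr}, and for the relative entropy of entanglement \cite{msr2}. Datta \cite{dat} proved \eqref{eq:question} for pure $\sigma$. For mixed $\sigma$ she showed that the i.i.d.\ rates remain achievable, and left the reverse inequalities open. Mazzola and Renner \cite{mr} showed that an operational distillation rate, defined for the class of almost i.i.d.\ sources as a whole, equals $E_D(\sigma)$. The missing inequality for $E_C$ is addressed by recent bounds on the cost of a correlated state in terms of its marginals \cite{cor,marg,rep}, and we claim no novelty for that measure.

What has remained open is the upper bound for $E_D$: could defects \emph{help} distillation? There are two obstacles.
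\begin{enumerate}
\item[(a)] There is no tractable formula for $E_D$ to which entropy estimates could be applied.
\item[(b)] For $\sigma$ of full rank one has $\rho_n\le 2^{o(n)}\sigma^{\otimes n}$, but this only shows that a protocol for $\rho_n$ succeeds on $\sigma^{\otimes n}$ with probability $2^{-o(n)}$. To go further one would need an exponential strong converse for distillation, and even the ordinary strong converse is open \cite{mps}.
\end{enumerate}

We avoid both obstacles by working with the states themselves. We will prove that
\[
\sigma^{\otimes n}\ \longleftrightarrow\ \rho_n\qquad\text{by LOCC and $o(n)$ ebits,}
\]
with error tending to zero in trace norm. Any protocol for one state can then be run on the other, whatever its purpose and however many rounds it uses.

The conversion is guided by local asymptotic normality \cite{kg}, according to which the collective fluctuations of $\sigma^{\otimes n}$ consist of oscillators and a classical part. We use no Gaussian approximation, however. A weak coupling to an ancilla moves the oscillators into the laboratory of one party. What remains is a classical label, the Young diagram. An almost i.i.d.\ state depends only slowly on this label, and so it suffices to measure the label coarsely and then shift it by inserting a few sites. Weak couplings are cheap by a construction of Cirac, D\"ur, Kraus and Lewenstein \cite{cdkl}. Inserting sites and permuting at random is a device used in \cite{bp,lam}.

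The paper is arranged as follows. Section \ref{sec:form} states the conversion results (Theorems \ref{thm:main} and \ref{thm:rate}) and bounds the entanglement consumed by weak couplings. Section \ref{sec:rep} proves the two theorems. Section \ref{sec:ex} gives examples which show that they are sharp in two respects. Section \ref{sec:app} proves \eqref{eq:question} (Theorem \ref{thm:dist}).

\section{Formulation and Basic Properties of the Conversion Problem}\label{sec:form}

In this section we specify the states to be converted and the operations that will convert them.

There are $N\ge2$ parties. A \textbf{site} is a copy of $H=A_1\otimes\cdots\otimes A_N$, where party $i$ holds $A_i$ and $2\le d\doteq\dim H<\infty$. We fix a state $\sigma$ on $H$, with support $H_\sigma$ and rank $k$. For an operator $X$ on one site, $X_s$ is its copy on site $s$ and $\hat X\doteq\sum_sX_s$. A unit vector and its projector are denoted by the same letter. Errors are measured in the trace norm $\|\cdot\|_1$, and logarithms are to base 2.

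Let $\Phi$ consist of one ebit between party 1 and each other party. The \textbf{cost} of an LOCC protocol is the number of copies of $\Phi$ that it is given. Permuting the sites at random has cost zero, and teleporting a site to or from party 1 has cost at most $\lceil\log d\rceil$. Constants $K_0$ depend only on the spaces $A_i$, and constants $K$ may also depend on $\sigma$ and on the error $\eps$. Both may change from line to line.

\subsection{Definition of sources and targets}

\begin{definition}
A state $\rho$ on $H^{\otimes n}$ has \textbf{defect density} at most $\eta$ along $\sigma$ if there are a finite dimensional space $E$, a purification $\theta\in H\otimes E$ of $\sigma$, and a permutation invariant extension $\Omega$ of $\rho$ to $(H\otimes E)^{\otimes n}$ with $\tr(\Omega\,\theta_1)\ge1-\eta$.
\end{definition}

\begin{definition}
The \textbf{pair error} along $\sigma$ of a state $\xi$ on $H^{\otimes n}$ is $\|\xi^{(2)}-\sigma\otimes\sigma\|_1$, where $\xi^{(2)}$ is the average of the marginals of $\xi$ over ordered pairs of distinct sites.
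\end{definition}

The extension of an $\binom nr$-almost i.i.d.\ state is supported where $\sum_s(1-\theta_s)\le r$, so such a state has defect density at most $r/n$. A state with defect density at most $\eta$ has pair error at most $2\sqrt{2\eta}$. The pair error also tends to zero for the much larger class of weakly almost i.i.d.\ sources of \cite{gdl}. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\sigma$ and $\eps>0$ there are $\eta>0$ and $n_0$ with the following property. If $n\ge n_0$ and $\rho$ is a state on $H^{\otimes n}$ with defect density at most $\eta$, then there is an LOCC channel $\Lambda$ such that
\[
\big\|\Lambda(\xi\otimes\Phi^{\otimes\lfloor\eps n\rfloor})-\rho\big\|_1\le\eps
\]
for every state $\xi$ on $H^{\otimes n}$ with pair error at most $\eta$.
\end{theorem}

\begin{remark}
Let $\rho_n$ be $\binom n{r_n}$-almost i.i.d.\ with $r_n=o(n)$. Both $\rho_n$ and $\sigma^{\otimes n}$ qualify as the source $\xi$ and as the target $\rho$, so each converts to the other at cost $o(n)$ with vanishing error. In addition, one sequence of protocols turns every source whose pair error is bounded by a given null sequence into $\sigma^{\otimes n}$.
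\end{remark}

We say that $\sigma$ is \textbf{simple} if its nonzero eigenvalues are distinct. This includes all pure states and almost all mixed states. For simple $\sigma$ the cost can be quantified.

\begin{theorem}\label{thm:rate}
Let $\sigma$ be simple and $\eps>0$. Every state on $H^{\otimes n}$ with defect density at most $\eta\le1$ can be prepared from $\sigma^{\otimes n}$ by LOCC with error at most $\eps$ and cost at most $K(n\sqrt\eta+\sqrt n)$. For $\binom nr$-almost i.i.d.\ states the cost is therefore $O(\sqrt{n(r+1)})$.
\end{theorem}

Both theorems are proved in Section \ref{sec:rep}. We first record that few defects imply small collective fluctuations.

\begin{lemma}\label{lem:moment}
Let $\theta\in H\otimes E$ purify $\sigma$, let $\tau\ge n^{-1/2}$, and let $\Psi\in(H\otimes E)^{\otimes n}\otimes R$ be a unit vector with $\|(1-\theta_s)\Psi\|\le\tau$ for all $s$. Then $\|\hat X\Psi\|\le3\tau n$ for every operator $X$ on $H$ with $\|X\|\le1$ and $\tr\sigma X=0$.
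\end{lemma}

\begin{proof}
Since $\theta X\theta=0$, we have $X=X(1-\theta)+Y^*$ with $Y=\theta X^*(1-\theta)$. The first term contributes at most $\tau n$, and likewise $\|\hat Y\Psi\|\le\tau n$. Since $[\hat Y,\hat Y^*]=\sum_s[Y_s,Y_s^*]\le n$, we get $\|\hat Y^*\Psi\|^2\le\tau^2n^2+n\le2\tau^2n^2$.
\end{proof}

\subsection{Properties of collective unitaries}

\begin{definition}
Let $R$ be a finite dimensional ancilla held by party 1. A \textbf{collective unitary of strength} $a$ is a finite product
\[
U=\prod_l\exp\Big(-i\sum_{s=1}^nh^{(l)}_s\Big),\qquad \sum_l\|h^{(l)}\|\le a,
\]
where $h^{(l)}$ is Hermitian on $H\otimes R$, and $h^{(l)}_s$ acts on site $s$ and $R$.
\end{definition}

Such a $U$ commutes with permutations of the sites, and $U^*$ is of the same kind. The next lemma is a one-shot, multiparty form of the construction in \cite{cdkl}. The dimension of $R$ does not enter.

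\begin{lemma}\label{lem:weak}
A collective unitary of strength $a$ can be implemented by LOCC, with error at most $\eps$ in diamond norm, at cost at most $K(an+1)$.
\end{lemma}

\begin{proof}
Call a tensor product of Hermitian unitaries, one for each party, a \emph{sign operator}. The Hermitian operators on $H$ have a basis $\{B_u\}$ of sign operators. Write $h^{(l)}=\sum_uB_u\otimes F_u$, where $F_u$ is Hermitian and $\|F_u\|\le K_0\|h^{(l)}\|$. Every Hermitian contraction is a convex combination of Hermitian unitaries. Hence each generator of $U$ is a nonnegative combination of sign operators, and all the coefficients add up to at most $L\doteq K_0an$. Put $\beta_j=\pi2^{-j}$. We apply the Lie--Trotter formula and then round all angles down to multiples of $\beta_q$. For $q$ large, $U$ is within $\eps$ of a product of at most $L/\beta_q$ gates $e^{i\beta_qS}$ with sign operators $S$.

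Suppose the parties share the $N$-qubit state $g_\beta=\cos\beta\ket{0\cdots0}+i\sin\beta\ket{1\cdots1}$. Each applies its factor of $S$ controlled on its qubit, and measures the qubit in the basis $\ket\pm$. According to the parity of the outcomes this implements $e^{i\beta S}$ or $e^{-i\beta S}$, each with probability $1/2$. In the second case they repeat with $2\beta$. The process stops at $\beta_1=\pi/2$ at the latest, because there the two gates differ by a sign. Thus one gate uses $g_{\beta_j}$ with probability $\beta_q/\beta_j$, and the expected total number of uses is at most $L2^j/\pi$.

Supply $\lfloor Lj^22^j/\eps\rfloor$ copies of $g_{\beta_j}$ for $1\le j\le q$. By Markov's inequality the supply runs out with probability at most $\sum_j\eps/(\pi j^2)<\eps$. It has the form $\sum_xc_x\ket x^{\otimes N}$, and the Shannon entropy of $(|c_x|^2)$ is at most
\[
L'\doteq\frac L\eps\sum_{j\ge1}j^22^j\,h_2(\sin^2\beta_j)\le\frac{K_0L}\eps,
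\]
where $h_2$ is the binary entropy. The strings with $|c_x|^2\ge2^{-L'/\eps}$ have total probability at least $1-\eps$, and there are at most $2^{L'/\eps}$ of them. Party 1 prepares the state truncated to these strings and distributes it at cost $\lceil L'/\eps\rceil$. The total error is $O(\sqrt\eps)$, and we rename $\eps$.
\end{proof}

Fix an orthonormal basis $\ket1,\dots,\ket d$ of $H$. The \textbf{weight} of a basis string is the vector $\mu\in\mathbb Z^d$ of its letter counts. A state has weight $\mu$ if it is supported on the span of such strings. A coarse measurement of the weight needs only a weak coupling.

\begin{lemma}\label{lem:measure}
Let $\ell\ge1$ and $1\le w\le n$ be integers, and fix $j$. There is a collective unitary of strength $2\pi/\ell$, followed by a measurement of the ancilla, which leaves every state of weight $\lambda$ unchanged and returns an integer $\lambda_j+z$. The probabilities of the values $z\in[-w,w]$ do not depend on $\lambda$, and their sum is at least $1-\ell/(2w)$.
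\end{lemma}

\begin{proof}
Let $M=4n\ell$. On $\C^{\mathbb Z_M}$ put $f_y=M^{-1/2}\sum_xe^{2\pi ixy/M}\ket x$ and $P=\sum_{y=0}^{4n-1}(2\pi y/M)\ket{f_y}\bra{f_y}$, so that $\|P\|\le2\pi/\ell$. Start the ancilla in $(4n)^{-1/2}\sum_{y=0}^{4n-1}f_y$, apply the collective unitary with $h=\ket j\bra j\otimes P$, and measure $x\in(-M/2,M/2]$. For $z\in(-M/2,M/2]$, the event $x\equiv\lambda_j+z$ modulo $M$ has probability
\[
\frac1{4nM}\Big|\sum_{y=0}^{4n-1}e^{2\pi iyz/M}\Big|^2\le\frac\ell{4z^2}.
\]
If $|z|\le w$ the congruence is an equality. Now sum over $|z|>w$.
\end{proof}

\section{Connection with Representation Theory}\label{sec:rep}

In this section we prove Theorems \ref{thm:main} and \ref{thm:rate}. Until Section \ref{sec:general} we assume that $\sigma$ is simple, and write $\sigma=\sum_jp_j\ket j\bra j$ with $p_1>\dots>p_k>0$ and $p_j=0$ for $j>k$.

\subsection{Preliminary results from Schur--Weyl duality}

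The facts recalled here can be found in \cite{gw}. We have $H^{\otimes n}=\bigoplus_\lambda V_\lambda\otimes[\lambda]$, where $\lambda$ runs over the partitions of $n$ with at most $d$ rows, $V_\lambda$ is an irreducible representation of $GL(H)$, and the $[\lambda]$ are inequivalent irreducible representations of the symmetric group. Only partitions with at most $k$ rows occur in $H_\sigma^{\otimes n}$, and the same holds for the marginal on $H^{\otimes n}$ of a state on $\Sym^n(H\otimes\C^k)$.

The \textbf{sector} $(\lambda,\mu)$ is the subspace of weight $\mu$ in $V_\lambda\otimes[\lambda]$. It is nonzero only if $a_i\doteq\sum_{j\le i}(\lambda_j-\mu_j)\ge0$ for all $i$, and its \textbf{depth} is $D\doteq\sum_{i<d}a_i$. Let $J_{ij}=\sum_s(\ket i\bra j)_s$, and let $e_j$ be the standard basis of $\mathbb Z^d$. For $i<j$, $J_{ij}$ maps the sector $(\lambda,\mu)$ into $(\lambda,\mu+e_i-e_j)$. This lowers $a_i,\dots,a_{j-1}$ by one.

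The sector $(\lambda,\lambda)$ has depth zero, is a single copy of $[\lambda]$, and is annihilated by $J_{ij}$ for $i<j$. Let $\pi_\lambda$ be its maximally mixed state. By Schur's lemma, a permutation invariant state on $H^{\otimes n}\otimes R$ supported at depth zero has the form $\sum_\lambda\pi_\lambda\otimes\omega_\lambda$ with $\omega_\lambda\ge0$.

Define $C\doteq\sum_{i<j}J_{ij}^*J_{ij}$. The Casimir operator $\sum_{i,j}J_{ij}J_{ji}$ equals $\sum_iJ_{ii}^2+\sum_{i<j}(J_{ii}-J_{jj})+2C$ and is a scalar on $V_\lambda$. Evaluating it at depth zero shows that $C$ is a scalar on each sector, given by
\begin{equation}\label{eq:casimir}
\begin{split}
2C&=\sum_i(\lambda_i-\mu_i)(\lambda_i+\mu_i+d+1-2i)\\
&=\sum_{i<d}a_i\,(\lambda_i-\lambda_{i+1}+\mu_i-\mu_{i+1}+2).
\end{split}
\end{equation}
Let $\Delta=\min_{i\le k}(p_i-p_{i+1})$, where $p_{d+1}=0$, and put $\kappa=\Delta/(2d+4)$ and $c=\Delta/(4d)$. A sector is \textbf{regular} if $\lambda$ has at most $k$ rows and $|\mu_j-np_j|\le\kappa n$ for all $j$.

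\begin{lemma}\label{lem:depth}
On a regular sector, $cnD\le C\le2nD$.
\end{lemma}

\begin{proof}
Each bracket in the last sum of \eqref{eq:casimir} is at most $2n+2$, which gives the upper bound. The bracket is at least $(\Delta-2\kappa)n$ for $i\le k$, and at least $-\kappa n$ for $i>k$. For $i>k$ we also have $a_i=\sum_{j>i}\mu_j\le a_k$. Hence $2C\ge(\Delta-(d+2)\kappa)n\sum_{i\le k}a_i$ and $D\le d\sum_{i\le k}a_i$.
\end{proof}

\subsection{Cooling to depth zero}

We next construct a weak collective unitary that transfers all of the depth to an ancilla.

\begin{lemma}\label{lem:cool}
For every $\eps>0$ there are $K$ and $\tau_0>0$ such that for $n^{-1/2}\le\tau\le\tau_0$ there is a collective unitary $U$ of strength $K\tau$, with an ancilla $R_0$ started in a vector $\ket0$, that has the following property. Let $\gamma$ be a permutation invariant state on $H^{\otimes n}\otimes R$ in which only partitions with at most $k$ rows occur, and suppose that
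\begin{equation}\label{eq:M}
\tr(\gamma\hat X^*\hat X)\le9\tau^2n^2\quad\text{whenever }\|X\|\le1\text{ and }\tr\sigma X=0.
\end{equation}
Then $U(\gamma\otimes\ket0\bra0)U^*$ is within $\eps$ of a state $\sum_\lambda\pi_\lambda\otimes\omega_\lambda$, where the sum is over $\lambda$ with at most $k$ rows and $\max_j|\lambda_j-np_j|\le K\tau n$.
\end{lemma}

\begin{proof}
Let $\eps'=\eps^2/8$. Use \eqref{eq:M} with $X=\ket j\bra j-p_j$ and with $X=\ket i\bra j$. By Markov's inequality, the sector of $\gamma$ satisfies $\max_j|\mu_j-np_j|\le K\tau n$ and $C\le K\tau^2n^2$ with probability at least $1-\eps'$. Call such sectors \emph{good}. For small $\tau_0$ they are regular, so their depth is at most a fixed power of two $m_0\le K\tau^2n$. Raising operators change each $\mu_j$ by at most $m_0$ in total. For small $\tau_0$, every sector reached from a good one is therefore regular, and $|\lambda_j-np_j|\le K\tau n$.

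One step of $U$ uses a fresh ancilla with basis $\ket0$ and $\ket{ij}$, $i<j$, and
\[
h=\sum_{i<j}\big(\ket i\bra j\otimes\ket{ij}\bra0+\ket j\bra i\otimes\ket0\bra{ij}\big),\qquad\|h\|\le d.
\]
Let $G=\sum_sh_s$. If $v$ lies in a sector, then $G^2(v\otimes\ket0)=Cv\otimes\ket0$, and so
\[
e^{-itG}(v\otimes\ket0)=\cos(t\sqrt C)\,v\otimes\ket0-i\,\frac{\sin(t\sqrt C)}{\sqrt C}\sum_{i<j}J_{ij}v\otimes\ket{ij}.
\]
For the analysis, suppose that the ancillas are measured. Then the depth never increases, and it drops with probability $\sin^2(t\sqrt C)$.

For $m=m_0,m_0/2,\dots,1$ in turn, perform $Mm$ steps with $t=(2nm)^{-1/2}$, where $M$ is an integer with $cM\ge16$. While $m/2<D\le m$, Lemma \ref{lem:depth} gives $c/4\le t^2C\le1$, so each step lowers the depth with probability at least $c/8$. If stage $m$ starts with $D\le m$, it thus ends with $D>m/2$ with probability at most
\[
\mathbb P\big(\mathrm{Bin}(Mm,c/8)<m\big)\le e^{-cMm/64}.
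\]
Choose $M$, depending only on $c$ and $\eps$, so that these bounds sum to at most $\eps'$. The strength of $U$ is at most
\[
d\sum_m\frac{Mm}{\sqrt{2nm}}\le3dM\sqrt{m_0/n}\le K\tau.
\]

For a fixed record of the ancillas, distinct sectors are mapped into distinct sectors. The law of the final sector for $\gamma$ is therefore the average of its laws over the initial sector. Hence, with probability at least $1-2\eps'$, the output has depth zero and $\lambda$ in the stated range. Projecting onto this event and normalizing changes the state by at most $2\sqrt{2\eps'}=\eps$, and preserves permutation invariance.
\end{proof}

\subsection{Conversion for simple $\sigma$}

The following proposition is the core of the argument. It allows the target to be entangled with a system $R$ held by party 1, which will be needed for general $\sigma$.

\begin{proposition}\label{prop:core}
Let $\sigma$ be simple with purification $\theta\in H\otimes\C^k$, and let $\eps>0$, $n\ge2$ and $\tau\ge n^{-1/2}$. Let $\Psi\in\Sym^n(H\otimes\C^k)\otimes R$ be a unit vector with $\|(1-\theta_1)\Psi\|\le\tau$, and let $\rho$ be its marginal on $H^{\otimes n}\otimes R$. There is an LOCC protocol of cost at most $K\tau n$ that converts every permutation invariant state on $H_\sigma^{\otimes n}$ with pair error at most $\tau^2$ into $\rho$, with error at most $\eps$.
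\end{proposition}

\begin{proof}
We may assume $\eps<1$, and that $\tau$ is below a threshold depending on $\sigma$ and $\eps$, since otherwise party 1 prepares $\rho$ and teleports all sites. It suffices to achieve error $K_0\eps+K\sqrt\tau$.

\emph{Step 1: the cooled target varies slowly with $\lambda$.}
By Lemma \ref{lem:moment}, Lemma \ref{lem:cool} applies to $\rho$. Let $\Psi'=U(\Psi\otimes\ket0)$, and let $\Gamma$ be its marginal on $H^{\otimes n}\otimes R'$, where $R'=R\otimes R_0$. Then
\begin{equation}\label{eq:normal}
\Big\|\Gamma-\sum_\mu\pi_\mu\otimes\omega_\mu\Big\|_1\le\eps.
\end{equation}
We set $\omega_\mu=0$ for all other $\mu\in\mathbb Z^d$. We claim that for $z\in\mathbb Z^d$ with $\sum_jz_j=0$ and $z_j=0$ for $j>k$,
\begin{equation}\label{eq:smooth}
\sum_\mu\|\omega_{\mu+z}-\omega_\mu\|_1\le2\eps+K_1\tau\sum_j|z_j|,
\end{equation}
where $K_1\ge1$ depends only on $\sigma$ and $\eps$.

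Let $U^\circ$ be obtained from $U$ by omitting site 1 from every generator. It commutes with $\theta_1$, and Duhamel's formula gives $\|U-U^\circ\|\le K\tau$. Hence $\|(1-\theta_1)\Psi'\|\le K\tau$, and so
\begin{equation}\label{eq:decouple}
\|\Gamma-\sigma\otimes\Gamma^\circ\|_1\le K\tau
\end{equation}
for some state $\Gamma^\circ$ of the remaining sites and $R'$.

Measure all sites in the basis $\ket j$. Let $\tilde\omega_\mu$ be the unnormalized state of $R'$ when $\Gamma$ yields weight $\mu$, and define $\omega^\circ_\nu$ from $\Gamma^\circ$ in the same way. By permutation invariance, the event that $\Gamma$ yields weight $\mu$ and first letter $j$ leaves $R'$ in $(\mu_j/n)\tilde\omega_\mu$. Thus \eqref{eq:decouple}, and Lemma \ref{lem:moment} applied to $\Psi'$, give
\[
\sum_\mu\Big\|\frac{\mu_j}n\tilde\omega_\mu-p_j\omega^\circ_{\mu-e_j}\Big\|_1\le K\tau,\qquad\sum_\mu\Big|\frac{\mu_j}n-p_j\Big|\tr\tilde\omega_\mu\le K\tau.
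\]
For $j\le k$ it follows that $\sum_\mu\|\tilde\omega_\mu-\omega^\circ_{\mu-e_j}\|_1\le K\tau$. Therefore $\sum_\mu\|\tilde\omega_{\mu+e_i-e_j}-\tilde\omega_\mu\|_1\le K\tau$ for $i,j\le k$. Since \eqref{eq:normal} implies $\sum_\mu\|\tilde\omega_\mu-\omega_\mu\|_1\le\eps$, this proves \eqref{eq:smooth}.

\emph{Step 2: cooling the source.}
The protocol first discards $b\le n/2$ sites, with $b$ chosen in Step 4. Let $n'=n-b$. The remaining state $\xi$ has pair error at most $\tau^2$, so $\tr(\xi\hat X^*\hat X)\le n'+\tau^2n'^2$ for $X$ as in \eqref{eq:M}. Lemma \ref{lem:cool} therefore applies with $n'$ and $2\tau$. We apply its unitary and discard the ancilla. Up to error $\eps$ we now hold a mixture of states $\pi_\lambda$ on $n'$ sites, and we fix one of them. There is a constant $K_2$, independent of $b$, such that
\[
|\lambda_j-n'p_j|\le K_2\tau n\qquad\text{and}\qquad|\mu_j-np_j|\le K_2\tau n
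\]
for all such $\lambda$ and all $\mu$ with $\omega_\mu\ne0$. Both $\lambda$ and $\mu$ have at most $k$ rows.

\emph{Step 3: measuring $\lambda$.}
Let $w=\lfloor\eps/(K_1\tau)\rfloor$ and $\ell=\lfloor\eps w\rfloor$. For small $\tau$ we have $\ell\ge1$, $1/\ell\le K\tau$ and $w\le1/\tau\le\tau n\le n'$. Use Lemma \ref{lem:measure} to obtain estimates $\hat\lambda_j$ for $j<k$. Put $\hat\lambda_k=n'-\sum_{j<k}\hat\lambda_j$, and $\hat\lambda_j=0$ for $j>k$. With probability at least $1-d\eps$, the error $z=\hat\lambda-\lambda$ satisfies $|z_j|\le w$ for all $j<k$. We fix such a $z$. The state is still $\pi_\lambda$, and the right side of \eqref{eq:smooth} is at most $(2+2d)\eps$.

\emph{Step 4: shifting $\lambda$.}
Party 1 independently draws $\mu$ with probability $\tr\omega_\mu$, and prepares $R'$ in the state $\omega_\mu/\tr\omega_\mu$. Let $v=\mu-\hat\lambda$. Then $\sum_jv_j=b$ and $v_j=0$ for $j>k$. For $j\le k$,
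\[
v_j\ge bp_k-(2K_2+d)\tau n\ge0
\]
once we choose $b=\lceil(2K_2+d)\tau n/p_k\rceil$. For small $\tau$ this $b$ is at most $n/2$. Party 1 distributes $b$ new sites in a basis string $x$ of weight $v$, and all $n$ sites are permuted at random.

The resulting state is permutation invariant, is supported on $H_\sigma^{\otimes n}$, and has weight $\lambda+v=\mu-z$. For small $\tau$ all its sectors are regular. If $u$ has depth zero and $i<j$, then $J_{ij}(u\otimes x)=u\otimes J_{ij}x$, which has squared norm $v_j\|u\|^2$. Since $C$ commutes with permutations, its expectation is at most $db$. By Lemma \ref{lem:depth} the depth is nonzero with probability at most $db/(cn)\le K\tau$. The state is thus within $K\sqrt\tau$ of $\pi_{\mu-z}$.

Averaging over $\mu$, the sites and $R'$ are within $K\sqrt\tau$ of
\[
\sum_\mu\pi_{\mu-z}\otimes\omega_\mu=\sum_\mu\pi_\mu\otimes\omega_{\mu+z}.
\]
By \eqref{eq:smooth} and \eqref{eq:normal}, this is within $(3+2d)\eps$ of $\Gamma$.

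\emph{Step 5: undoing the cooling.}
Apply $U^*$ and discard $R_0$. This maps $\Gamma$ to $\rho$. The protocol has used three collective unitaries of strength $K\tau$ and has teleported $b\le K\tau n$ sites. Lemma \ref{lem:weak} completes the proof.
\end{proof}

\subsection{Conversion for general $\sigma$}\label{sec:general}

Now let $\sigma$ be arbitrary. Two more lemmas are needed. The first writes the target as a mixture of states to which Proposition \ref{prop:core} applies.

\begin{lemma}\label{lem:target}
Let $\sigma'$ be a state with purification $\theta'\in H\otimes\C^k$, and suppose $\sigma\ge(1-\delta)\sigma'$ for some $\delta\in[0,1)$. Let $\rho$ have defect density at most $\eta$ along $\sigma$. Then there are a finite dimensional space $E'$, a random set $S$ of sites, and unit vectors
\[
\Psi_S\in\Sym^{n-|S|}(H\otimes\C^k)\otimes(H\otimes E')^{\otimes S},
\]
whose first factor occupies the sites outside $S$, such that $\rho$ is the average of their marginals on $H^{\otimes n}$. With $\tau_S\doteq\|(1-\theta'_s)\Psi_S\|$ for any $s\notin S$,
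\[
\mathbb E|S|\le(2\delta+4\eta)n,\qquad\mathbb E\big[(n-|S|)\tau_S^2\big]\le2\eta n.
\]
\end{lemma}

\begin{proof}
The canonical purification $\Psi=(\sqrt\Omega\otimes1)\sum_x\ket x\ket x$ of the extension $\Omega$ is a symmetric vector, with marginals $\Omega$ and $\bar\Omega$. Hence $\|(1-(\theta\otimes\bar\theta)_1)\Psi\|^2\le2\eta$. Rename $\theta\otimes\bar\theta$ as $\theta$, which is again a purification of $\sigma$.

Write $\sigma=(1-\delta)\sigma'+\delta\sigma''$. Purifications are related by isometries. After applying one isometry to each purifying system, we may therefore assume that this system is $\C^k\oplus E'$ and that $\theta=\sqrt{1-\delta}\,\theta'+\sqrt\delta\,\theta''$ with $\theta''\in H\otimes E'$.

Let $F$ be the projector onto $E'$. Measure $F$ at every site, let $S$ be the set of sites with outcome 1, and let $\Psi_S$ be the resulting vector. The average marginal on $H^{\otimes n}$ is unchanged, and $\Psi_S$ is symmetric outside $S$. The first bound follows from $\|F_1\Psi\|\le\sqrt\delta+\sqrt{2\eta}$. The projector $1-F-\theta'$ commutes with $F$ and annihilates $\theta$, so it is at most $1-\theta$. Summing its expectation over the sites gives the second bound.
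\end{proof}

The second lemma removes the sites of the source that lie outside $H_\sigma$.

\begin{lemma}\label{lem:clean}
Let $n^{-2}\le\eta\le1$ and $0<\eps<1$. There is an LOCC protocol of cost at most $K_0\eta^{1/5}n/\eps$ that maps every state with pair error at most $\eta$ to within $2\eps+2n^{-1/2}$ of a permutation invariant state on $H_\sigma^{\otimes n}$ with pair error at most $K_0\eta^{1/4}$.
\end{lemma}

\begin{proof}
Let $Q$ be the projector onto $H_\sigma^\perp$, and call site $s$ \emph{marked} when $Q_s=1$. After a random permutation each site is marked with probability at most $\eta$.

We use the following form of Grover search \cite{bbht}. Given an oracle for a subset of $g$ items, an algorithm with $O(\sqrt g)$ queries always answers ``no'' if the subset is empty, and otherwise answers ``yes'' with probability at least $1/2$. As in \cite{bcw}, party 1 can query the marked sites of a group of size $g$ at cost $K_0\log(2g)$. It sends copies of the index $s$ to the other parties, each of them swaps its share of site $s$ into a register and sends it back, party 1 performs the query, and the steps are reversed. The $Q_s$ commute, so on each of their joint eigenspaces this is the usual algorithm. In particular it acts as the identity on states with no marked site in the group.

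Suppose the state is permutation invariant and each site is marked with probability at most $u\in[n^{-2},1]$. One round is as follows. Put $g=\lceil u^{-1/2}\rceil$, and split the sites into at most $2n/g$ groups of size at most $g$. Test each group, replace every group with answer ``yes'' by fresh copies of $\sigma$, and permute at random. Each site is then marked with probability at most $u/2$. The expected cost is at most
\[
K_0n\big(g^{-1/2}\log(2g)+gu\big)\le K_0u^{1/5}n.
\]
The groups containing two given sites include a marked site with probability at most $2gu\le4\sqrt u$. By the gentle measurement lemma, the round changes the two-site marginal by at most $8u^{1/4}$.

Run rounds with $u=\eta,\eta/2,\dots$ for as long as $u\ge n^{-2}$. The total expected cost is at most $K_0\eta^{1/5}n$, and the pair error stays below $K_0\eta^{1/4}$. At the end some site is marked with probability at most $1/n$. The state is thus within $2n^{-1/2}\le2\eta^{1/4}$ of its normalized projection onto $H_\sigma^{\otimes n}$. Aborting when the cost exceeds $K_0\eta^{1/5}n/\eps$ adds at most $2\eps$ to the error.
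\end{proof}

All the ingredients are now in place.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eps\le1/12$ and $\delta=\eps^2$. Perturb the eigenvalues of $\sigma$ to obtain a simple state $\sigma'$ with the same support such that $\sigma\ge(1-\delta)\sigma'$ and $\sigma'\ge(1-\delta)\sigma$. Let $n^{-2}\le\eta\le\delta$.

Apply Lemma \ref{lem:clean} to the source. Next write $\sigma'=(1-\delta)\sigma+\delta\chi$, and replace each site by $\chi$ independently with probability $\delta$. This acts on each site as a channel that takes $\sigma$ to $\sigma'$. The result is permutation invariant, is supported on $H_\sigma^{\otimes n}$, and has pair error at most $K_0\eta^{1/4}$ along $\sigma'$. Except with probability $\eps$, at most $\eps n$ sites are replaced.

Party 1 now draws and announces the set $S$ of Lemma \ref{lem:target}. With probability at least $1-2\eps$ we have $|S|\le6\eps n\le n/2$ and $\tau_S^2\le4\eta/\eps$. We abort if any of these three bounds fails. Otherwise discard the sites in $S$, and apply Proposition \ref{prop:core} for $\sigma'$ to the others, with target $\Psi_S$, $R=(H\otimes E')^{\otimes S}$ and
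\[
\tau^2=\max\{4\eta/\eps,\ K_0\eta^{1/4},\ 2/n\}.
\]
Finally party 1 discards the systems $E'$ and distributes the $|S|$ sites that it holds.

The output is within $K_0\eps+2n^{-1/2}$ of $\rho$. The cost is at most $K_0\eps n+K(\eta^{1/5}+\tau)n$, where $K$ depends only on $\sigma'$ and $\eps$. Choosing $\eta$ small and then $n$ large makes the error at most $K_0\eps$ and the cost at most $K_0\eps n$. Since $K_0$ does not depend on $\eps$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
If $\eta>\eps/8$ or $n<4$, teleport all sites. Otherwise use Lemma \ref{lem:target} with $\sigma'=\sigma$ and $\delta=0$. With probability at least $1-2\eps$ we have $|S|\le4\eta n/\eps\le n/2$ and $\tau_S^2\le4\eta/\eps$. The source is supported on $H_\sigma^{\otimes n}$ and has pair error zero. Conclude as in the previous proof, with $\tau^2=\max\{4\eta/\eps,2/n\}$.
\end{proof}

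\section{Examples}\label{sec:ex}

In this section there are two parties and each site is a pair of qubits. Example \ref{ex:rate} concerns the cost in Theorem \ref{thm:rate}, and Example \ref{ex:wass} concerns the hypothesis on the target in Theorem \ref{thm:main}.

\begin{example}\label{ex:rate}
The order $\sqrt{nr}$ cannot be improved.
\end{example}

Let $\theta^{(p)}=\sqrt p\ket{00}+\sqrt{1-p}\ket{11}$, $\sigma=\theta^{(1/4)}$, $u=\frac1{20}\sqrt{r/n}$ and $\psi=(\theta^{(1/4+u)})^{\otimes n}$. Since $1-|\langle\theta^{(1/4)}|\theta^{(1/4+u)}\rangle|^2\le2u^2$, the vector $\psi$ has more than $r$ defects with probability at most $1/200$. Its normalized projection $\rho$ onto at most $r$ defects is $\binom nr$-almost i.i.d., and $\|\rho-\psi\|_1\le0.15$.

By Chebyshev's inequality there is an absolute constant $L$ with two properties. First, $\sigma^{\otimes n}$ is within $0.1$ of a vector of Schmidt rank at most $2^{nh_2(1/4)+L\sqrt n}$. Second, unit vectors of Schmidt rank at most $2^{nh_2(1/4+u)-L\sqrt n}$ have squared overlap at most $1/2$ with $\psi$. LOCC cannot increase Schmidt rank, and $h_2'>1$ on $[0.25,0.3]$. Preparing $\rho$ from $\sigma^{\otimes n}$ with error $0.1$ therefore costs at least $\frac1{20}\sqrt{nr}-2L\sqrt n$.

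\begin{example}\label{ex:wass}
Targets that are only Wasserstein almost i.i.d., in the sense of \cite{gdl}, can require linear cost.
\end{example}

Let $\sigma$ be maximally mixed. By \cite[Theorem IV.1]{hlw}, for large $n$ there is a subspace of $\C^{2^n}\otimes\C^{2^n}$, of dimension at least a constant times $4^n/n^{5/2}$, in which every unit vector has entanglement entropy at least $n-3$. Let $\rho_n$ be its maximally mixed state. Its relative entropy with respect to $\sigma^{\otimes n}$ is $O(\log n)$. The transportation inequality of \cite[Theorem 2]{dmtl} then gives $\|\rho_n-\sigma^{\otimes n}\|_{W_1}=O(\sqrt{n\log n})=o(n)$.

However, $\rho_n$ has entanglement of formation at least $n-3$, while a state made from $\sigma^{\otimes n}$ at cost $e$ has entanglement of formation at most $e$. By the asymptotic continuity of this measure \cite{win}, vanishing error requires $e\ge n-o(n)$.

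\subsection*{Other directions}
Our protocols use classical communication freely, and they use the permutation invariance of the target. We do not know whether either can be dispensed with, nor what the optimal cost is when $\sigma$ is not simple.

\section{Application to Entanglement Distillation}\label{sec:app}

In this section $N=2$, the parties hold $A$ and $B$, and $\Phi$ is one ebit. To deduce \eqref{eq:question} from Theorem \ref{thm:main}, we must check that $E_D$ is insensitive to $o(n)$ extra ebits and to a small error.

\subsection{Two properties of $E_D$}

By the hashing inequality \cite{dw},
\begin{equation}\label{eq:hash}
E_D(\rho)=\sup_{m,\Lambda}\frac1m\big[S(B)-S(AB)\big]_{\Lambda(\rho^{\otimes m})},
\end{equation}
where $S$ is the von Neumann entropy and $\Lambda$ ranges over LOCC channels. In particular $E_D$ is lower semicontinuous (see also \cite{tmgl}), and a rate that is achieved along a subsequence of block lengths is achievable. The next lemma is a standard fact.

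\begin{lemma}\label{lem:borrow}
Suppose $e_m=O(m)$, and LOCC converts $\rho^{\otimes m}\otimes\Phi^{\otimes e_m}$ into $\Phi^{\otimes f_m}$ with error tending to zero. Then $\limsup_m(f_m-e_m)/m\le E_D(\rho)$.
\end{lemma}

\begin{proof}
Pass to a subsequence on which $(f_m-e_m)/m\to R>0$. If $E_D(\rho)>0$, distill $e_m$ ebits from $O(m)$ copies. Then run the protocol $T_m$ times, each time reusing $e_m$ of the output ebits. If $T_m\to\infty$ slowly enough, this achieves rate $R$.

If $E_D(\rho)=0$, no LOCC output from $\rho^{\otimes m}$ has overlap greater than $2^{-f}$ with $\Phi^{\otimes f}$, since such a state is distillable \cite{hh}. Also $\Phi^{\otimes e}\le2^e\chi$, where $\chi$ is the separable isotropic state of overlap $2^{-e}$. The output of the protocol thus has overlap at most $2^{e_m-f_m}\to0$ with $\Phi^{\otimes f_m}$, a contradiction.
\end{proof}

It follows that $E_D(\rho\otimes\Phi)\le E_D(\rho)+1$. By Schumacher compression and teleportation, it also follows that sending a register from one party to the other increases $E_D$ by at most the entropy of the register.

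The continuity of $E_D$ was proved by Schmitt and Sutter \cite{ss}, through an LOCC conversion between tensor powers of nearby states. For completeness we prove the estimate in the form we need. The filter is that of \cite{dr}, and the slowly rotating control qubit is in the spirit of \cite{jrs}.

\begin{lemma}\label{lem:cont}
There is an absolute constant $L$ such that $\frac12\|\rho-\rho'\|_1\le\eps\le\frac12$ implies
\[
|E_D(\rho)-E_D(\rho')|\le L\sqrt\eps\,\log(2d_B/\eps),\qquad d_B=\dim B.
\]
\end{lemma}

\begin{proof}
We will find $\rho''$ with $\frac12\|\rho-\rho''\|_1\le\eps/2$ and $E_D(\rho'')\le E_D(\rho')+O(\sqrt\eps\log(2d_B/\eps))$. Iteration, lower semicontinuity and symmetry then give the lemma.

Let $Y=(\rho'-\rho)_+$ and $F=\rho^{1/2}(\rho+Y)^{-1/2}$, with the inverse taken on the support. Then $F$ is a contraction, $F\rho'F^*\le\rho$, and
\[
\tr[(1-\operatorname{Re}F)\rho']\le\tr[(1-\operatorname{Re}F)(\rho+Y)]\le\tr Y\le\eps,
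\]
because $(\rho+Y)^{1/2}\ge\rho^{1/2}$. Let $W=e^{i\Theta}$, with $\|\Theta\|\le\pi$, be a unitary on $AB$ and a flag qubit of party 1 such that $\bra0W\ket0=F$. Apply $W$ to $\rho'\otimes\ket0\bra0$ and measure the flag. Outcome 1 has probability at most $2\eps$. On that outcome, party 1 prepares the normalization of $\rho-F\rho'F^*$ and teleports $B$. The result is exactly $\rho$. If $W$ is implemented only to within trace distance $\eps/2$, the result is a suitable $\rho''$, and the teleportation uses at most $3\eps\lceil\log d_B\rceil$ ebits per copy on average.

It remains to implement $W$. In the state $\rho'\otimes\ket0\bra0$ we have $\langle\Theta^2\rangle\le\frac{\pi^2}2\langle1-\cos\Theta\rangle\le5\eps$. Put
\[
s=\eps/20,\qquad c=\sqrt{1-s^2},\qquad T=\lceil\sqrt\eps/s^2\rceil,\qquad Z=e^{i\Theta/T}.
\]
The operator $O=Z(c-Z)(1-cZ)^{-1}$ is unitary. Party 1 takes a control qubit in $\ket0$. Let $G$ be the rotation $\left(\begin{smallmatrix}c&-s\\s&c\end{smallmatrix}\right)$ of this qubit, followed by a controlled $O$. On the eigenspace $Z=z$, the vector $\ket0+x\ket1$ with $x=(c-z)/s$ is an eigenvector of $G$ with eigenvalue $z$. Hence $\|G^j\ket0-z^j\ket0\|\le2|x|$ for all $j$. Since $|x|\le s+|\Theta|/(Ts)$, the root mean square of $2|x|$ is at most $8s<\eps/2$. So $G^T$ implements $W$ to the required accuracy, and at every step the control equals 1 with probability at most $\eps^2$.

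A controlled $O$ takes four messages. Party 1 sends a copy of the control. If it is 1, party 2 swaps $B$ into a register that is otherwise in a vacuum state. That register goes to party 1 and returns, and then party 2 swaps back and returns the copy. Each message has entropy at most $h_2(\eps^2)+\eps^2\log d_B$. Since $T=O(\eps^{-3/2})$, the $4T$ messages increase $E_D$ by $O(\sqrt\eps\log(2d_B/\eps))$.
\end{proof}

\subsection{Back to the robustness question}

We can now answer the question raised in the introduction.

\begin{theorem}\label{thm:dist}
Let $\sigma$ be any finite dimensional bipartite state. Suppose that the defect density of $\rho_n$ tends to zero, as it does when $\rho_n$ is $\binom n{r_n}$-almost i.i.d.\ with $r_n=o(n)$. Then the following hold.

\noindent1) $\lim_n\frac1nE_D(\rho_n)=E_D(\sigma)$.

\noindent2) If LOCC converts a single copy of $\rho_n$ into $f_n$ ebits with error tending to zero, then $\limsup_nf_n/n\le E_D(\sigma)$.

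\noindent3) Let $\mathsf M$ be any function on bipartite states that does not increase under LOCC channels and satisfies $\mathsf M(\rho\otimes\Phi)\le\mathsf M(\rho)+1$. Assume also that on a space of dimension $d'$,
\[
|\mathsf M(\rho)-\mathsf M(\rho')|\le\varphi(\eps)(1+\log d')\quad\text{whenever }\|\rho-\rho'\|_1\le\eps,
\]
where $\varphi(\eps)\to0$ as $\eps\to0$. Then $\mathsf M(\rho_n)=\mathsf M(\sigma^{\otimes n})+o(n)$.
\end{theorem}

\begin{proof}
Fix $\eps>0$. For large $n$, Theorem \ref{thm:main} converts each of $\rho_n$ and $\sigma^{\otimes n}$ into the other with error $\eps$ and cost at most $\eps n$. Hence
\[
|\mathsf M(\rho_n)-\mathsf M(\sigma^{\otimes n})|\le\eps n+\varphi(\eps)(1+n\log d),
\]
which proves 3). By Lemmas \ref{lem:borrow} and \ref{lem:cont}, $E_D$ satisfies the hypotheses of 3). Since $E_D(\sigma^{\otimes n})=nE_D(\sigma)$, this gives 1). For 2), first convert $\sigma^{\otimes n}$ into $\rho_n$ with $o(n)$ ebits, then run the given protocol, and apply Lemma \ref{lem:borrow}.
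\end{proof}

\begin{remark}
The entanglement cost, the entanglement of formation and the relative entropy of entanglement also satisfy the hypotheses of 3), by the continuity bounds in \cite{win}. In particular both limits in \eqref{eq:question} hold. For more than two parties, Theorem \ref{thm:main} shows directly that $\rho_n$ and $\sigma^{\otimes n}$ have the same LOCC conversion rates to every target, once $o(n)$ auxiliary ebits are allowed.
\end{remark}

\end{document}
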